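\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\frd}{\dim_{\mathrm{Fr}}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Restriction estimates without interpolation]{$L^2$ restriction estimates from the Fourier spectrum without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carnovale, Fraser and de Orellana extended the Stein--Tomas restriction theorem by replacing pointwise Fourier decay with a condition on the Fourier spectrum. We give a short proof of their theorem, endpoint included, which uses only Plancherel's theorem, H\"older's inequality and a geometric series. We cut the Fourier transform of the measure at a single scale, and deduce that the best constant $A$ in a localised restriction estimate satisfies $A^2\lesssim A^\lambda$ for some $\lambda<1$. The argument also yields the Lorentz space refinement, and it weakens the hypothesis of a recent endpoint theorem for $L^q$-dimensions.
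\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The restriction problem}

Throughout, $\mu$ is a non-zero, finite, compactly supported Borel measure on $\rd$. The $L^2$ restriction problem for $\mu$ is to find the exponents $q$ for which
\begin{equation}\label{eq:restriction}
  \|\widehat f\,\|_{L^2(\mu)}\lesssim \|f\|_{L^{q'}(\rd)}\qquad (f\in L^{q'}(\rd)).
\end{equation}
Here $q'$ is the exponent conjugate to $q$, and $X\lesssim Y$ means that $X\leq CY$ with $C$ depending only on $\mu$, $d$ and the exponents. As usual, \eqref{eq:restriction} is proved on a dense class of integrable functions, and the restriction of $\widehat f$ is then defined by continuity. Since $\int \widehat f\,h\,d\mu=\int f\,\widehat{h\mu}$, duality shows that \eqref{eq:restriction} is equivalent to the extension estimate
\begin{equation}\label{eq:extension}
  \|\widehat{h\mu}\|_{L^q(\rd)}\lesssim \|h\|_{L^2(\mu)}\qquad (h\in L^2(\mu)).
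\end{equation}

\subsection{Stein--Tomas restriction and the Fourier spectrum}

Suppose that $0<\alpha<d$ and
\begin{equation}\label{eq:frostman}
  \mu(B(x,r))\lesssim r^\alpha\qquad (x\in\rd,\ r>0),
\end{equation}
and that $|\widehat\mu(\xi)|^2\lesssim|\xi|^{-s}$ for some $s>0$. Building on the work of Stein and Tomas on the sphere \cite{Tom75,Ste93}, Mockenhaupt \cite{Moc00} and Mitsis \cite{Mit02} proved \eqref{eq:extension} for $q>2+4(d-\alpha)/s$. The endpoint is due to Bak and Seeger \cite{BS11}. Carnovale, Fraser and de Orellana \cite{CFdO24} replaced pointwise decay by the weighted $L^{2/\theta}$ decay that defines the Fourier spectrum, and obtained a range that is often larger. Their result and its endpoint form are Theorems~\ref{thm:main} and~\ref{thm:endpoint} below.

The proofs we know of rest on interpolation theorems. In \cite{CFdO24} the open range comes from a dyadic decomposition of $\widehat\mu$ and the Riesz--Thorin theorem. The endpoint takes several more steps, modelled on \cite{BS11}. Bourgain's interpolation trick gives a restricted weak type estimate, which yields a new bound for the dyadic pieces. A second use of the trick gives an off-diagonal estimate, and this is interpolated with its dual in the scale of Lorentz spaces. The same authors later found another proof by Stein's complex interpolation \cite{CFdO26}. That proof reaches the endpoint when \eqref{eq:frostman} is strengthened to $\sup_x\int|x-y|^{-\alpha}\,d\mu(y)<\infty$.

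\subsection{A proof without interpolation}

We prove the endpoint estimate directly from \eqref{eq:frostman}, for all $\theta\in[0,1]$ at once. In particular, the Bak--Seeger theorem is reproved and not assumed. Let $A$ be the best constant in \eqref{eq:restriction} for functions supported in a fixed ball, which is trivially finite. One cut of $\widehat\mu$ gives a bilinear inequality in which $A$ appears to a power $\lambda<1$. Summing this inequality over the level sets of $f$ gives $A^2\lesssim A^\lambda$, and so $A\lesssim1$, whatever the ball.

Several ingredients are borrowed. The separate treatment of the near and far parts of $\widehat\mu$ goes back to Tomas and Mockenhaupt, and balancing the two is the idea behind Bourgain's trick \cite{Bou85}. The summation of an off-diagonal bilinear bound over level sets follows Keel and Tao \cite{KT98}. The closest earlier argument is that of Bak and Seeger \cite[Section~2]{BS11}; see also its abstract form in \cite{HW18}. We use their observation that a mollification of $\mu$ is dominated by an average of translates of $\mu$, and therefore inherits its restriction estimates.

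The saving comes from two changes. First, in \cite{BS11,CFdO24} that observation is applied to a weak estimate which has to be established beforehand. We apply it to the very estimate we are proving and absorb the constant, so the weak type stage disappears. Second, we bound the far part of $\widehat\mu$ by H\"older's inequality with unequal exponents, where \cite{CFdO24} uses the symmetric case of Young's inequality. For $\theta>0$ this asymmetry makes even the observation of Bak and Seeger unnecessary; see Section~\ref{sec:positive}. The off-diagonal Lorentz space estimates of \cite[Proposition~4.2]{CFdO24} are neither used nor reproved.

\section{Preliminaries}

\subsection{Fourier transforms and the Frostman dimension}

We write $\widehat\nu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\nu(x)$ for a finite complex measure $\nu$, and likewise for integrable functions. The norm of $L^p(\rd)$ is $\|\cdot\|_p$, and $|E|$ is the Lebesgue measure of $E$. For $f,g\in L^1(\rd)$, Fubini's theorem gives
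\begin{equation}\label{eq:fubini}
  \int \widehat f\;\overline{\widehat g}\,d\nu=\iint f(\xi)\,\overline{g(\eta)}\,\widehat\nu(\xi-\eta)\,d\eta\,d\xi .
\end{equation}
The Frostman dimension $\frd\mu$ is the supremum of the exponents $\alpha$ for which \eqref{eq:frostman} holds.

\subsection{The Fourier spectrum}

For $\theta\in[0,1]$, the energies introduced by Fraser \cite{Fra24} can be written as
\begin{equation}\label{eq:energy}
  \J_{s,\theta}(\mu)=\big\|\,|\xi|^{(s-d\theta)/2}\,\widehat\mu(\xi)\big\|_{2/\theta}^2,
\end{equation}
where $2/\theta=\infty$ if $\theta=0$. The Fourier spectrum is $\fs\mu=\sup\{s:\J_{s,\theta}(\mu)<\infty\}$. We need nothing about it beyond this definition.

\section{Main results}

\subsection{$L^2$ restriction estimates from the Fourier spectrum}

The following are Theorems~3.1 and~3.2 of \cite{CFdO24}.

\begin{thm}\label{thm:main}
Suppose that $\alpha=\frd\mu\in(0,d)$. Then \eqref{eq:restriction} and \eqref{eq:extension} hold whenever
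\[
  q>2+2\inf_{\substack{\theta\in[0,1]\\ \fs\mu>d\theta}}\frac{(d-\alpha)(2-\theta)}{\fs\mu-\alpha\theta}.
\]
\end{thm}

\begin{thm}\label{thm:endpoint}
Suppose that $\mu$ satisfies \eqref{eq:frostman} for some $0<\alpha<d$, and that $\J_{s,\theta}(\mu)<\infty$ for some $\theta\in[0,1]$ and $s>d\theta$. Then \eqref{eq:restriction} and \eqref{eq:extension} hold for every $q\geq q_0$, where
\[
  q_0=2+2\,\frac{(d-\alpha)(2-\theta)}{s-\alpha\theta}.
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm:endpoint}}\label{sec:proof}

Put
\[
  p=q_0',\qquad a=d-\alpha,\qquad b=\frac{s-d\theta}{2},\qquad \lambda=\frac{2b}{a+2b},\qquad \frac1\sigma=1-\frac\theta2 .
\]
Then $a,b>0$, $0<\lambda<1$ and $1<p<2$. As $s-\alpha\theta=2b+a\theta$, we have $q_0=4(a+b)/(2b+a\theta)$, that is,
\begin{equation}\label{eq:exponent}
  \frac{2-\lambda}{q_0}=\frac\lambda2+\frac{(1-\lambda)\theta}{2}.
\end{equation}

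Fix a ball $D\subset\rd$. Let $A$ be the least constant such that $\|\widehat f\,\|_{L^2(\mu)}\leq A\|f\|_p$ for all $f\in L^p(\rd)$ vanishing outside $D$. It is positive because $\mu\neq0$, and finite because $|\widehat f\,|\leq\|f\|_1\leq|D|^{1/q_0}\|f\|_p$. No implicit constant below depends on $D$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$.

\begin{lma}\label{lma:key}
If $f$ and $g$ are simple functions vanishing outside $D$, then
\[
  |\langle\widehat f,\widehat g\rangle|\lesssim\big(A\|f\|_p\|g\|_2\big)^{\lambda}\big(\|f\|_1\|g\|_\sigma\big)^{1-\lambda}.
\]
\end{lma}

\begin{proof}
Fix a Schwartz function $\varphi$ with $\widehat\varphi=1$ on the unit ball. For $R>0$ let $\varphi_R(x)=R^d\varphi(Rx)$, and split $\mu=\mu*\varphi_R+\nu$.

The function $\widehat\nu=(1-\widehat\varphi(\cdot/R))\,\widehat\mu$ vanishes on $B(0,R)$, so $\|\widehat\nu\|_{2/\theta}\lesssim R^{-b}$ by \eqref{eq:energy}. H\"older's inequality in the inner integral of \eqref{eq:fubini} gives
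\[
  \Big|\int\widehat f\;\overline{\widehat g}\,d\nu\Big|\lesssim R^{-b}\|f\|_1\|g\|_\sigma .
\]

The other part satisfies $|\mu*\varphi_R|\leq w$, where $w=\mu*|\varphi_R|$. Since $|\varphi|\lesssim\int_1^\infty 1_{B(0,t)}\,t^{-d-2}\,dt$, condition \eqref{eq:frostman} gives
\begin{equation}\label{eq:w}
  w(x)\lesssim R^d\int_1^\infty\mu\big(B(x,t/R)\big)\,t^{-d-2}\,dt\lesssim R^a .
\end{equation}
Hence, by Plancherel's theorem,
\begin{equation}\label{eq:g}
  \int|\widehat g|^2w\,dx\lesssim R^a\|g\|_2^2 .
\end{equation}
Translating $\widehat f$ multiplies $f$ by a character, which does not change $|f|$. So the definition of $A$ gives
\begin{equation}\label{eq:f}
  \int|\widehat f\,|^2w\,dx=\int|\varphi_R(y)|\int|\widehat f(x+y)|^2\,d\mu(x)\,dy\leq\|\varphi\|_1A^2\|f\|_p^2 .
\end{equation}
Applying the Cauchy--Schwarz inequality in $L^2(w\,dx)$ and adding the two parts, we obtain
\[
  |\langle\widehat f,\widehat g\rangle|\lesssim R^{a/2}A\|f\|_p\|g\|_2+R^{-b}\|f\|_1\|g\|_\sigma .
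\]
We may assume that $f,g\neq0$. Choosing the $R>0$ that makes the two terms equal proves the lemma.
\end{proof}

Let $\eps=(1-\lambda)(p-1)\in(0,1)$, so that $\eps/p=(1-\lambda)/q_0$. Using \eqref{eq:exponent} for the second identity, we have
\[
  \frac\lambda p+1-\lambda=\frac{1+\eps}{p},\qquad
  \frac\lambda2+\frac{1-\lambda}{\sigma}=1-\frac{2-\lambda}{q_0}=\frac{1-\eps}{p}.
\]
Thus, if $|f|\leq1_E$ and $|g|\leq 1_F$ with $E,F\subseteq D$, the lemma gives
\begin{equation}\label{eq:sets}
  |\langle\widehat f,\widehat g\rangle|\lesssim A^\lambda\,|E|^{(1+\eps)/p}\,|F|^{(1-\eps)/p}.
\end{equation}

Now let $f$ be any simple function vanishing outside $D$. For $j\in\mathbb Z$ put
\[
  E_j=\{2^{j-1}<|f|\leq2^j\},\qquad f_j=f1_{E_j},\qquad c_j=2^j|E_j|^{1/p}.
\]
Only finitely many $f_j$ are non-zero, and $\sum_jc_j^p\leq2^p\|f\|_p^p$. For $j\geq k$, applying \eqref{eq:sets} to $2^{-j}f_j$ and $2^{-k}f_k$ gives
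\[
  |\langle\widehat{f_j},\widehat{f_k}\rangle|\lesssim A^\lambda\,2^{-\eps(j-k)}c_j^{1+\eps}c_k^{1-\eps}\leq A^\lambda\,2^{-\eps(j-k)}(c_j^2+c_k^2).
\]
Summing the geometric series, and then using $p<2$, we get
\begin{equation}\label{eq:sum}
  \|\widehat f\,\|_{L^2(\mu)}^2\leq2\sum_{j\geq k}|\langle\widehat{f_j},\widehat{f_k}\rangle|\lesssim A^\lambda\sum_jc_j^2\leq4A^\lambda\|f\|_p^2 .
\end{equation}
Simple functions are dense in $L^p(D)$, so $A^2\lesssim A^\lambda$. Since $A$ is finite, $A\lesssim1$. As $D$ was arbitrary, \eqref{eq:restriction} and hence \eqref{eq:extension} hold for $q=q_0$. Larger $q$ follow because $\|\widehat{h\mu}\|_\infty\leq\mu(\rd)^{1/2}\|h\|_{L^2(\mu)}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $q$ be in the stated range. Both dimensions are defined as suprema, so we can choose $\theta\in[0,1]$, $s>d\theta$ and $\alpha_0\in(0,\alpha]$ such that $\J_{s,\theta}(\mu)<\infty$, condition \eqref{eq:frostman} holds with exponent $\alpha_0$, and
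\[
  q>2+2\,\frac{(d-\alpha_0)(2-\theta)}{s-\alpha_0\theta}.
\]
Now apply Theorem~\ref{thm:endpoint}. \qed

\subsection{A further shortcut for $\theta>0$}\label{sec:positive}

When $\theta>0$ one can do without $D$, $A$ and \eqref{eq:f}. Use \eqref{eq:g} for both functions. For $|f|\leq1_E$ and $|g|\leq1_F$ this gives
\[
  |\langle\widehat f,\widehat g\rangle|\lesssim R^a|E|^{1/2}|F|^{1/2}+R^{-b}|E||F|^{1/\sigma},
\]
and balancing the two terms gives
\[
  |\langle\widehat f,\widehat g\rangle|\lesssim|E|^{\frac{2a+b}{2(a+b)}}\,|F|^{\frac{(2-\theta)a+b}{2(a+b)}} .
\]
These exponents are positive and add up to $2/p$, and the first is the larger because $\theta>0$. So \eqref{eq:sets} holds with another $\eps\in(0,1)$ and without the factor $A^\lambda$, and \eqref{eq:sum} is already the desired estimate.

\section{Application 1: Restriction estimates for Lorentz spaces}

The endpoint proofs in \cite{BS11,CFdO24} give slightly more than Theorem~\ref{thm:endpoint}, and so does ours. Up to a constant factor, the Lorentz quasinorm is given by
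\[
  \|f\|_{L^{p,2}(\rd)}^2=\int_0^\infty t\,\big|\{|f|>t\}\big|^{2/p}\,dt .
\]

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:endpoint}, we have $\|\widehat f\,\|_{L^2(\mu)}\lesssim\|f\|_{L^{q_0',2}(\rd)}$ for all $f\in L^{q_0',2}(\rd)$.
\end{cor}

\begin{proof}
By density we may take $f$ simple with bounded support. Since $A\lesssim1$, \eqref{eq:sum} gives $\|\widehat f\,\|_{L^2(\mu)}^2\lesssim\sum_jc_j^2$. For $t\leq2^{j-1}$ we have $E_j\subseteq\{|f|>t\}$, so
\[
  c_j^2\lesssim\int_{2^{j-2}}^{2^{j-1}}t\,\big|\{|f|>t\}\big|^{2/p}\,dt .
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Application 2: The endpoint for $L^q$-dimensions}

In \cite{CFdO26} the Frostman dimension is replaced by the $L^q$-dimensions. We call their index $m$, since $q$ is in use. The following theorem has the same range as \cite[Theorem~3.1]{CFdO26}, under a weaker hypothesis.

\begin{thm}
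Let $0<\alpha<d$, $\theta\in[0,1]$, $s>d\theta$ and $1<m\leq\infty$. Suppose that $\J_{s,\theta}(\mu)<\infty$ and
\begin{equation}\label{eq:ball}
  \big\|\mu(B(\cdot,r))\big\|_m\lesssim r^{d/m+\alpha/m'}\qquad(r>0).
\end{equation}
Then \eqref{eq:restriction} and \eqref{eq:extension} hold for every $q\geq q_m$, where
\[
  q_m=\frac{4(d-\alpha)+2m'(s-d\theta)}{s-\alpha\theta}.
\]
\end{thm}

\begin{proof}
We repeat Section~\ref{sec:proof} with $q_m>2$ in place of $q_0$, with $a=(d-\alpha)/m'$, and with the same formulas for $b$, $\lambda$, $\sigma$ and $\eps$. The first inequality in \eqref{eq:w}, Minkowski's inequality and \eqref{eq:ball} give $\|w\|_m\lesssim R^a$. Let $\tau=(2m')'\in(1,2]$. By the H\"older and Hausdorff--Young inequalities,
\[
  \int|\widehat g|^2w\,dx\leq\|w\|_m\|\widehat g\|_{2m'}^2\lesssim R^a\|g\|_\tau^2 .
\]
With this in place of \eqref{eq:g}, Lemma~\ref{lma:key} holds with $\|g\|_\tau$ in place of $\|g\|_2$. Now $q_m=4(a+b)/(2b/m'+a\theta)$, so \eqref{eq:exponent} becomes
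\[
  \frac{2-\lambda}{q_m}=\frac{\lambda}{2m'}+\frac{(1-\lambda)\theta}{2}.
\]
This says that $\lambda/\tau+(1-\lambda)/\sigma=(1-\eps)/p$. Hence \eqref{eq:sets} holds, and the rest of the proof is unchanged.
\end{proof}

In place of \eqref{eq:ball}, it is assumed in \cite{CFdO26} that the potential $U(x)=\int|x-y|^{-u}\,d\mu(y)$, with $u=d/m+\alpha/m'$, lies in $L^m(\rd)$. This implies \eqref{eq:ball}, because $\mu(B(x,r))\leq r^uU(x)$. The converse is false. For $d\geq2$ and $m<\infty$, surface measure on the unit sphere satisfies \eqref{eq:ball} with $\alpha=d-1$. Near the sphere, however, $U(x)$ is comparable to $\big||x|-1\big|^{-1/m}$, and so $U\notin L^m(\rd)$.

\end{document}
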